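\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\tr}{tr}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{question}[proposition]{Question}

\title{Mass formulas for local Galois representations\\ and Schur indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wood proved that groups built from symmetric groups by wreath products and cross products have mass formulas for all local fields. We ask exactly which finite groups have one. We prove that all complex representations of such a group are defined over $\Q$. In particular, the quaternion group has no mass formula for any choice of weights, although its character table is rational. We prove the converse for all solvable groups, and for all groups with no element of order $p^2r$, where $p$ and $r$ are odd primes with $r\equiv 1\pmod p$. We also show that every Weyl group has a mass formula for all local fields, and that this property is preserved by wreath products with symmetric groups.
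\end{abstract}

\section{Introduction}

Let $K$ be a local field with absolute Galois group $G_K$ and residue field of size $q_K$. Bhargava's mass formula \cite{Bhargava}, in the form given to it by Kedlaya \cite{Kedlaya}, says that
\[
\sum_{\rho:G_K\ra S_n} q_K^{-a(\rho)}=n!\sum_{\lambda\vdash n}q_K^{-(n-\mathrm{length}(\lambda))},
\]
where $a(\rho)$ is the Artin conductor of the permutation representation. One polynomial in $q_K^{-1}$ thus serves for every $K$, however wild the ramification.

Wood \cite{Wood} made this into a property of a finite group $\Gamma$. Fix one local field in each isomorphism class, and write $S_{K,\Gamma}$ for the set of continuous homomorphisms $G_K\ra\Gamma$. A \emph{counting function} is a function $c:\bigcup_K S_{K,\Gamma}\ra\Z_{\ge0}$ that is invariant under conjugation by $\Gamma$. It is \emph{proper} if, over the fields with $q_K$ prime to $|\Gamma|$, the value $c(\rho)$ is determined by the image of inertia. The group $\Gamma$ has a \emph{mass formula} for a class $S$ of local fields if there are a counting function $c$ and a polynomial $f\in\Z[x]$ with
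\[
M(K,\Gamma,c):=\sum_{\rho\in S_{K,\Gamma}}q_K^{-c(\rho)}=f(q_K^{-1})\qquad\text{for all }K\in S.
\]

Kedlaya found a mass formula for all local fields for the Weyl group $W(B_n)$. Wood \cite[Theorem 1.1]{Wood} found one for every group built from symmetric groups by wreath and cross products. For $W(G_2)$ and $W(D_4)$, the conductor of the Weyl representation fails in residue characteristic $2$ \cite{Kedlaya}. Later work has related particular counting functions to quotient singularities \cite{WY,Yasuda} and has studied weighted discriminants over the fields $\Q_p$ \cite{Johnson}. The known obstruction on the group itself is a tame one: a proper counting function can have a mass formula only if $\Gamma$ has a rational character table \cite[Corollary 5.5]{Kedlaya}, \cite[Proposition 3.2]{Wood}. Johnson \cite{Johnson} remarks that a real-valued counting function can always be adjusted at the wild primes. We will see that for integer-valued ones the wild primes impose a further condition.

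Call $\Gamma$ \emph{split} if each of its complex representations can be realized over $\Q$. Call an odd prime $p$ \emph{exceptional} for $\Gamma$ if $\Gamma$ has an element of order $p^2r$ for some prime $r\equiv1\pmod p$. The least such order is $63$. Our main result is the following.

\begin{theorem}\label{T:main}
Let $\Gamma$ be a finite group.
\begin{enumerate}
\item If $\Gamma$ has a mass formula for all local fields, then $\Gamma$ is split.
\item If $\Gamma$ is solvable, or has no exceptional prime, then $\Gamma$ has a mass formula for all local fields if and only if it is split.
\item Every split $\Gamma$ has a mass formula for all local fields other than the finite extensions of $\Q_p$ with $p$ exceptional.
\end{enumerate}
\end{theorem}

The next theorem contains Wood's, since her groups are obtained from the trivial group by the two operations in it.

\begin{theorem}\label{T:weyl}
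Every Weyl group has a mass formula for all local fields. If $A$ and $B$ have mass formulas for all local fields, then so do $A\times B$ and $A\wr S_n$.
\end{theorem}

The counting functions we construct are proper, depend only on the restriction of $\rho$ to inertia, and vanish exactly when $\rho$ is unramified. Their tame values can be prescribed (Proposition~\ref{P:build}). Unlike Wood's, their wild values are chosen one field at a time. We do not claim that they are determined by the higher ramification groups or invariant under automorphisms of $K$. The obstruction in Theorem~\ref{T:main}(1) applies to every counting function. We expect every split group to have a mass formula for all local fields, but for non-solvable groups with an exceptional prime we prove this only in the cases given by Theorem~\ref{T:weyl}.

In Section~\ref{S:cong}, we relate mass formulas to a congruence for $|S_{K,\Gamma}|$ modulo $q_K-1$. In Section~\ref{S:solv}, we count representations to solvable groups, which is where Schur indices enter. We pass to arbitrary groups and prove Theorem~\ref{T:main} in Section~\ref{S:proof}, and prove Theorem~\ref{T:weyl} in Section~\ref{S:weyl}. Section~\ref{S:Q8} discusses examples and the remaining case.

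\medskip
\noindent{\bf Notation.} A \emph{$p$-adic field} is a finite extension of $\Q_p$. We write $q=q_K$, and $I_K\supset P_K$ for the inertia and wild inertia groups. The unramified extension of $K$ of degree $m$ is $K_m$. Homomorphisms and cochains on profinite groups are continuous, and $\mu$ is the group of all roots of unity. The number of conjugacy classes of $\Gamma$ is $k(\Gamma)$. For $p$-adic $K$ the set $S_{K,\Gamma}$ is finite, and we put
\[
N_K(\Gamma)=|S_{K,\Gamma}|/|\Gamma|.
\]
For a field $F$ of characteristic $0$, let $\Irr_F(\Gamma)$ be the set of absolutely irreducible characters with values in $F$, and let $m_F(\chi)$ be the Schur index. If $F$ is algebraic over $\Q_p$, then $m_F(\chi)$ is the order of the class of $\chi$ in $\Br(F)$. It divides $p-1$ for odd $p$, and divides $2$ for $p=2$ \cite{Yamada}.

\section{Mass formulas and congruences}\label{S:cong}

Consider a profinite group $J\rtimes\widehat\Z$, with $\sigma$ the generator of $\widehat\Z$. A map $\phi:J\ra\Gamma$ extends to this group exactly when $\sigma$ fixes its conjugacy class. The possible images of $\sigma$ then form a coset of the centralizer of $\phi(J)$. So each fixed class accounts for exactly $|\Gamma|$ maps $J\rtimes\widehat\Z\ra\Gamma$.

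For $G_K=I_K\rtimes\widehat\Z$, we call the fixed classes \emph{inertial classes}. For $p$-adic $K$ there are $N_K(\Gamma)$ of them. The tame inertial classes correspond to the conjugacy classes of elements of order prime to $q$ that are fixed by the $q$th power map.

\begin{lemma}\label{L:nec}
Suppose $\Gamma$ has a mass formula for a class $S$ containing $\Q_r$ for all large primes $r$. Then $\Gamma$ has a rational character table, and $|\Gamma|N_K(\Gamma)\equiv|\Gamma|k(\Gamma)\pmod{q-1}$ for all $p$-adic $K\in S$.
\end{lemma}

\begin{proof}
Reducing the mass formula modulo $q-1$ in $\Z[1/q]$ gives $|\Gamma|N_K(\Gamma)\equiv f(1)$. For $r\nmid|\Gamma|$, the number $N_{\Q_r}(\Gamma)$ counts the classes fixed by the $r$th power map. It is bounded, so $|\Gamma|N_{\Q_r}(\Gamma)=f(1)$ for large $r$. Taking $r\equiv1\pmod{|\Gamma|}$ gives $f(1)=|\Gamma|k(\Gamma)$. By Dirichlet's theorem, every class is therefore fixed by every power map prime to $|\Gamma|$.
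\end{proof}

For the converse we use the splitting argument familiar from Kraft's equality for prefix codes.

\begin{proposition}\label{P:build}
Let $S$ contain $\Q_r$ for all large $r$, and suppose that
\begin{equation}\label{E:cong}
N_K(\Gamma)\equiv k(\Gamma)\pmod{q-1}
\end{equation}
for all $K\in S$ of characteristic $0$. Let $w:\Gamma\ra\Z_{\ge0}$ be a class function that vanishes exactly at the identity. Then there is a proper counting function $c$ with
\[
M(K,\Gamma,c)=|\Gamma|\sum_C q^{-w(C)}\qquad\text{for all }K\in S,
\]
where $C$ runs over the conjugacy classes of $\Gamma$. It depends only on the inertial class of $\rho$, is positive for ramified $\rho$, and equals $w(g)$ if $\rho$ is tame and $g$ generates $\rho(I_K)$.
\end{proposition}

\begin{proof}
As in Lemma~\ref{L:nec}, the character table is rational. So the last condition makes sense, and it defines $c$ on tame classes. On wild classes over fields outside $S$, put $c=1$.

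Let $K\in S$ have residue characteristic $p$. The tame classes contribute the terms with $C$ of order prime to $p$, and we are done if $p\nmid|\Gamma|$. Otherwise, let $C_1,\dots,C_t$ be the remaining conjugacy classes. We must attach positive integers $c$ to the wild inertial classes so that $\sum q^{-c}=\sum_i q^{-w(C_i)}$.

There are at least $t$ wild inertial classes. Indeed, write $g\in C_i$ as $xy$, where $x$ is its $p$-part. Since $g$ is conjugate to $xy^q$, some $s$ centralizes $x$ and has $sys^{-1}=y^q$. The pair $(y,s)$ defines a tame representation $\rho_0$. By class field theory there is a map $\lambda:G_K\ra\Z_p$ that is surjective on inertia. Then $x^\lambda\rho_0$ has inertia image $\langle g\rangle$, and these subgroups are not conjugate for different $i$.

Start with the list $w(C_1),\dots,w(C_t)$. Replacing an entry $a$ by $q$ entries $a+1$ preserves $\sum q^{-a}$ and lengthens the list by $q-1$. If $K$ is $p$-adic, then by Equation~\eqref{E:cong} we can repeat this until the length is the number of wild classes. If $K$ has characteristic $p$, the set of wild classes is countable, and it is infinite by Artin--Schreier theory. We then replace one entry $a$ by $q-1$ copies of each of $a+1,a+2,\dots$. In either case, any bijection from the wild classes to the list defines $c$.
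\end{proof}

\section{Representations to solvable groups}\label{S:solv}

To test Equation~\eqref{E:cong}, we need an analogue for $G_K$ of the Frobenius--Schur count of maps from a surface group. For $p$-groups such counts go back to Shafarevich and Yamagishi; see \cite{Yamagishi,BG}. We give a proof for solvable groups, and treat at the same time an auxiliary group used in Section~\ref{S:proof}.

Fix a $p$-adic field $K$ of degree $n$ over $\Q_p$. By the Schur--Zassenhaus theorem, $P_K$ has a complement $\overline{\langle\tau\rangle}$ in $I_K$, unique up to conjugacy. Hence some lift $\sigma$ of Frobenius satisfies $\sigma\tau\sigma^{-1}=\tau^q$. The closed subgroup $T$ generated by $\sigma$ and $\tau$ is a complement to $P_K$ in $G_K$. For odd $p$, put
\[
J=\Z_p(1)\rtimes\overline{\langle\tau\rangle},\qquad G'=\Z_p(1)\rtimes T=J\rtimes\overline{\langle\sigma\rangle}.
\]
We let $G'$ act on $\Kb$ through $T$.

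In this section, $G$ is either $G_K$ or $G'$. For rational $a>0$, put $\|a\|=p^{nv_p(a)}$ in the first case and $\|a\|=1$ in the second. Since $\Kb^\times/\mu$ is uniquely divisible, $H^2(-,\Kb^\times)=H^2(-,\mu)$. We use two facts about a finite $G$-module $V$ and its dual $V^\vee=\Hom(V,\mu)$.
\begin{itemize}
\item There is an isomorphism $\inv:H^2(G,\mu)\ra\Q/\Z$, and the cup product pairing of $H^i(G,V)$ with $H^{2-i}(G,V^\vee)$ is perfect.
\item We have $|H^1(G,V)|=|H^0(G,V)|\cdot|H^2(G,V)|\cdot\|\#V\|$.
\end{itemize}
For $G_K$, these are theorems of Tate \cite[(7.2.6), (7.3.1)]{NSW}. For $G'$, the usual proof of the tame case applies. For each prime $\ell$, the group $J$ has a normal series with one factor $\Z_\ell(1)$ and the other factors of order prime to $\ell$. So $J$ has cohomological dimension $1$, $H^1(J,\mu)=\Q/\Z$, and $H^1(J,V)$ is dual to $H^0(J,V^\vee)$. Both facts now follow from the Hochschild--Serre sequence for $G'/J=\widehat\Z$.

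Let $1\ra N\ra E\ra G\ra1$ be an extension of profinite groups with $N$ finite. Call an irreducible $\Kb$-character $\theta$ of $N$ \emph{invariant} if $\theta(exe^{-1})=e(\theta(x))$ for all $e\in E$ and $x\in N$. If $W$ affords such a $\theta$, we can choose, continuously in $e$, bijective $e$-semilinear maps $P(e)$ of $W$ with $P(xe)=xP(e)$ and $P(ex)=P(e)x$ for $x\in N$. Then
\[
P(e)P(e')=\beta(e,e')P(ee')
\]
for a $2$-cocycle $\beta$ of $E/N$ with values in $\Kb^\times$. Its class depends only on $\theta$, and we put $\eps(\theta)=\exp(2\pi i\inv\beta)$.

Let $Z\subset N$ be normal in $E$, with an invariant linear character $\iota$. A \emph{section} is a homomorphism $\rho:G\ra E/Z$ splitting $E/Z\ra G$. The preimage $E_\rho\subset E$ of $\rho(G)$ is an extension of $G$ by $Z$. Let $\eps(\rho)$ be the value of $\eps(\iota)$ for this extension.

\begin{proposition}\label{P:solv}
If $N/Z$ is solvable, then
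\begin{equation}\label{E:rel}
\frac1{[N:Z]}\sum_{\rho}\eps(\rho)=\sum_\theta\eps(\theta)\left\|\frac{[N:Z]}{\theta(1)}\right\|,
\end{equation}
where $\rho$ runs over the sections and $\theta$ over the invariant irreducible characters of $N$ lying over $\iota$.
\end{proposition}

\begin{proof}
We use induction on $[N:Z]$, the case $N=Z$ being a tautology.

\medskip\noindent\emph{Step 1: Clifford theory.}
Suppose $Z\subsetneq M\subsetneq N$ with $M$ normal in $E$. Group the sections by their images $\bar\rho:G\ra E/M$, and apply Equation~\eqref{E:rel} to each extension $E_{\bar\rho}$ of $G$ by $M$. The left hand side becomes
\begin{equation}\label{E:fibre}
\frac1{[N:M]}\sum_{\bar\rho}\sum_\phi\eps_{\bar\rho}(\phi)\left\|\frac{[M:Z]}{\phi(1)}\right\|,
\end{equation}
where $\phi$ runs over the irreducible characters of $M$ over $\iota$ that are invariant under $E_{\bar\rho}$. Let $E_\phi$ be the largest subgroup of $E$ under which $\phi$ is invariant, and put $N_\phi=N\cap E_\phi$. Only those $\phi$ for which $E_\phi$ surjects onto $G$ occur in \eqref{E:fibre} or lie under an invariant $\theta$.

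For such a $\phi$, choose operators $P(e)$, $e\in E_\phi$, on its space $W$. After rescaling, their cocycle $\beta$ on $E_\phi/M$ is normalized and takes values in some $\mu_m$. Let $E'$ be the extension of $E_\phi/M$ by $Z'=\mu_m$ with cocycle $\beta^{-1}$. Let $N'$ be the preimage of $N_\phi/M$, and let $\iota'$ be the identity character of $Z'$. Then $\eps_{\bar\rho}(\phi)$ is the value of $\eps(\bar\rho)$ for $E'$. By Equation~\eqref{E:rel} for $E'$, the $N$-orbit of $\phi$ contributes to \eqref{E:fibre} the amount
\[
\sum_\eta\eps(\eta)\left\|\frac{[N_\phi:Z]}{\phi(1)\eta(1)}\right\|,
\]
where $\eta$ runs over the invariant irreducible characters of $N'$ over $\iota'$.

If $U$ affords $\eta$, then $W\otim U$ is a representation of $N_\phi$. Inducing it to $N$ gives a bijection from these $\eta$ to the invariant $\theta$ over $\phi$, with $\theta(1)=[N:N_\phi]\phi(1)\eta(1)$. Tensoring and inducing the semilinear operators gives $\eps(\theta)=\eps(\eta)$, because $\beta$ and $\beta^{-1}$ cancel. This proves Equation~\eqref{E:rel} when such an $M$ exists.

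Otherwise, $V=N/Z$ is an irreducible $\F_\ell[G]$-module for some prime $\ell$. Dividing by $\ker\iota$, we may assume that $Z=\mu_m$ is central in $N$. The commutator pairing $V\times V\ra\mu_m$ is equivariant, so it is either trivial or nondegenerate.

\medskip\noindent\emph{Step 2: $N$ is abelian.}
The extensions of $\iota$ to $N$ form a torsor under $V^\vee$, with a class $\xi\in H^1(G,V^\vee)$. Let $o\in H^2(G,V)$ be the class of $E/Z$. Sections exist exactly when $o=0$. They are then the products $a\rho_0$, with $\rho_0$ fixed and $a\in Z^1(G,V)$.

If $\xi\ne0$, the right hand side of Equation~\eqref{E:rel} is an empty sum. The left hand side vanishes as well, since $\eps(a\rho_0)/\eps(\rho_0)=\exp(\pm2\pi i\inv(a\cup\xi))$ is a nontrivial character of $a$.

If $\xi=0$, choose an invariant extension $\theta_0$. The others are $\theta_0\psi$ with $\psi\in H^0(G,V^\vee)$, and $\eps(\theta_0\psi)=\eps(\theta_0)\exp(-2\pi i\inv\psi_*o)$. So both sides vanish if $o\neq0$. If $o=0$, then $\eps(\rho)=\eps(\theta_0)$ for all $\rho$. The two sides are then $\eps(\theta_0)|H^1|/|H^0|$ and $\eps(\theta_0)|H^2|\cdot\|\#V\|$, where $H^i=H^i(G,V)$, and these agree.

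Steps 1 and 2 already prove the proposition, over every $p$-adic field, when $N/Z$ has a chain of subgroups normal in $E/Z$ with cyclic quotients. Indeed, both smaller problems in Step 1 inherit such a chain.

\medskip\noindent\emph{Step 3: the pairing is nondegenerate and $G=G_K$.}
Now $V\cong V^\vee$, and there is a unique $\theta$ over $\iota$, of degree $|V|^{1/2}$. Let $\delta$ be the left hand side of Equation~\eqref{E:rel} divided by the right hand side. As $V$ is irreducible of dimension at least $2$, we have $H^0=H^2=0$, so sections exist.

A section $\rho$ makes $G$ act on $N$, and gives $G$ a projective semilinear action on the space of $\theta$. If $\alpha$ is the cocycle of this action, then
\begin{equation}\label{E:alpha}
\eps(\theta)/\eps(\rho)=\exp(2\pi i\inv\alpha).
\end{equation}
Taking determinants shows that $\theta(1)$ kills the class of $\alpha$. So this ratio has $\ell$-power order.

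Fix $\rho_0$, and put $Q(a)=\eps(a\rho_0)/\eps(\rho_0)$ for $a\in H^1$. Up to sign, $Q$ comes from the connecting map $H^1(G,V)\ra H^2(G,Z)$. By a result of Zarhin (see \cite[Proposition 2.9]{PR}), this map is quadratic, and its bilinear form is, up to sign, the cup product for the commutator pairing. Thus $Q(a+b)=Q(a)Q(b)\langle a,b\rangle$ for a perfect pairing $\langle\,,\rangle$. The Euler characteristic formula gives
\begin{equation}\label{E:gauss}
\delta=\frac{\eps(\rho_0)}{\eps(\theta)}\,|H^1|^{-1/2}\sum_{a\in H^1}Q(a).
\end{equation}
These statements about $Q$ also hold for reducible $V$, provided a section exists.

Call a subgroup $\Lambda$ \emph{Lagrangian} if it is its own annihilator. On each coset of such a $\Lambda$, the function $Q$ is a constant times a character, and the character is trivial for exactly one coset. The normalized sum in Equation~\eqref{E:gauss} is the value of $Q$ on that coset.

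\smallskip
\emph{We first show that $\delta$ has $\ell$-power order.} If $\ell=2$, then $Q$ takes values in $\mu_4$. So $\sum Q(a)$ is a Gaussian integer of norm $|H^1|$, and the normalized sum is an eighth root of unity. If $\ell\ne p$, then $H^1=0$. If $\ell=p$ is odd, it suffices to find a Lagrangian subgroup of $H^1$. We use the unit filtration, as in \cite{JW}.

The splitting field $L$ of $V$ is tame over $K$ and contains $\mu_p$. Put $\Delta=\Gal(L/K)$. A minimal normal subgroup of $\Delta$ has order prime to $p$ and fixes no nonzero vector. Hence $H^1(\Delta,V)=0$, and $H^1(K,V)$ injects into
\[
H^1(L,V)=V(-1)\otimes L^\times/L^{\times p}.
\]
Let $b=pv_L(p)/(p-1)$, and let $U^i$ be the image of the $i$th unit group in $L^\times/L^{\times p}$. The following facts are classical \cite{FV}. For $0<i<b$, the quotient $U^i/U^{i+1}$ is $\wp_L^i/\wp_L^{i+1}$ if $p\nmid i$ and is trivial otherwise. Also $U^b\cong\mu_p$, the subgroup $U^1$ has index $p$, and the Hilbert symbol is trivial on $U^i\times U^j$ when $i+j>b$.

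If $b/2$ is an integer, it is divisible by $p$. So counting dimensions shows that $U=U^{\lfloor b/2\rfloor+1}$ is Lagrangian, and hence so is $B=V(-1)\otimes U\subset H^1(L,V)$. The nonzero graded pieces of $B$ are $V$ and semilinear $\Delta$-modules over the residue field of $L$. Tate's $\widehat H^0(\Delta,-)$ vanishes on all of them, since $V^\Delta=0$ and $L/K$ is tame. Thus $B^\Delta=\res\cores B$. Now $x\in H^1(K,V)$ annihilates $\cores B$ if and only if $\res x\in B^\Delta$, that is, if and only if $x\in\cores B$. So $\cores B$ is Lagrangian.

\smallskip
\emph{We next show that $\delta$ has order prime to $\ell$.} We use a product formula, in the manner of Deligne's treatment of local constants \cite{Deligne}. The group $E$ is pulled back from an extension by $N$ of a finite group, which we again write as $\Delta=\Gal(L/K)$. Choose a dense $\Delta$-stable number field $L_0\subset L$ that contains $\mu_m$ and an imaginary quadratic subfield of $\Q_p$. Then $F=L_0^\Delta$ is totally complex and has a place $v$ with $F_v=K$.

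Pull the extension back to $G_F$. The character $\theta$ has a class $\beta\in\Br(F)$. At each finite place $w$ of each finite extension of $F$, we obtain a local problem and a ratio $\delta_w$. Let $\Sigma$ consist of $v$ and the finite places that divide $|N|$, ramify in $L_0$, or have $\beta_w\ne0$. At a place $w$ not above $\Sigma$, unramified sections exist and have $\eps(\rho)=1$. The unramified classes are Lagrangian, so $\delta_w=1$.

Let $d$ be the prime-to-$\ell$ part of $|\Delta|$. By weak approximation and Krasner's lemma, there is a field $F'$ of degree $d$ over $F$ with two properties. The place $v$ splits completely in $F'$. For every other $w\in\Sigma$, the algebra $F'\otimes F_w$ is a product of copies of the fixed field of a Sylow $\ell$-subgroup of $\Gal(L_{0,w}/F_w)$. At the places of $F'$ above these $w$, the Galois group acts on $V$ through an $\ell$-group, and so preserves a complete flag. The ratio there is $1$ by the end of Step 2. At each of the $d$ places above $v$, the ratio is $\delta$.

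In particular, sections exist at all places of $F'$. By Poitou--Tate duality \cite[(8.6.7)]{NSW}, the group of locally trivial classes in $H^2(F',V)$ is dual to that in $H^1(F',V)$. A locally trivial class in $H^1(F',V)$ comes from $H^1(\Delta,V)$ by Chebotarev's theorem. It is then zero, since the decomposition group above $v$ is all of $\Delta$. So there is a global section $\rho_0$.

Take a finite set $\Sigma'$ of places of $F'$ containing the infinite places, those above $\Sigma$, and those where $\rho_0$ ramifies. The image of $H^1(G_{F',\Sigma'},V)$ in $\bigoplus_{w\in\Sigma'}H^1(F'_w,V)$ is Lagrangian \cite[(8.6.10)]{NSW}. By reciprocity for $\Br(F')$, the function $\prod_wQ_w$ is $1$ on this image, and $\prod_w\eps_w(\rho_0)=\prod_w\eps_w(\theta)=1$. Equation~\eqref{E:gauss} now gives $\delta^d=\prod_w\delta_w=1$. Since $\delta$ also has $\ell$-power order, $\delta=1$.

\medskip\noindent\emph{Step 4: the pairing is nondegenerate and $G=G'$.}
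Here $H^0=H^1=H^2=0$, so there are $|V|$ sections, all conjugate. We must show that the class of $\alpha$ in Equation~\eqref{E:alpha} is trivial. It depends only on the action of $G'$ on the Sylow $\ell$-subgroup of $N$, so we may assume that $N$ is an $\ell$-group. Let $\kappa$ be the cyclotomic character.

Suppose that $N$ has an automorphism $\gamma$ of order $h$ prime to $\ell$, trivial on $Z$, such that $V^\gamma=0$ and $g\gamma g^{-1}=\gamma^{\kappa(g)}$ for all $g\in G'$. On the space $W$ of $\theta$, there is a unique operator $\tilde\gamma$ inducing $\gamma$ with $\tilde\gamma^h=1$ and $\det\tilde\gamma=1$. By uniqueness, the semilinear operator of $g$ conjugates $\tilde\gamma$ to $\tilde\gamma^{\kappa(g)}$. It therefore preserves each eigenspace of $\tilde\gamma$. So the dimension of each eigenspace kills $\alpha$. Since $\operatorname{End}(W)$ has a basis of lifts of the elements of $V$, we have $\tr\tilde\gamma\cdot\tr\tilde\gamma^{-1}=1$. These dimensions thus have no common factor, and $\alpha$ is trivial.

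If $\ell\ne p$ and $\Z_p(1)$ acts nontrivially on $V$, a generator of $\Z_p(1)$ provides such a $\gamma$.

If $\ell=p$, then $x\mapsto x^p$ induces an equivariant homomorphism $V\ra Z/Z^p$, which is trivial by irreducibility. So $N$ is the central product of $Z$ and a Heisenberg group of exponent $p$. It therefore has automorphisms that are trivial on $Z$ and induce $-1$ on $V$. They have order $2$ and form a torsor under $V^\vee\cong V$. Since $H^1=0$, one of them commutes with $G'$, and it serves as $\gamma$.

In the remaining case, $\ell\neq p$ and $G'$ acts on $N$ through $T$. Let $G_K$ act on $N$ through $G_K/P_K\cong T$; this action is cyclotomic on $Z$. As $H^1(K,V)=0$, Step 3 for $N\rtimes G_K$ says that the corresponding class in $\Br(K)$ is trivial. Its pullback along $G'\ra T\subset G_K$ is $\alpha$.
\end{proof}

Taking $E=H\times G$ and $Z=1$, we obtain for every finite solvable group $H$
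\begin{equation}\label{E:count}
\frac{|\Hom(G,H)|}{|H|}=\sum_{\chi\in\Irr_F(H)}\eps(\chi)\left\|\frac{|H|}{\chi(1)}\right\|.
\end{equation}
Here $F=K$ if $G=G_K$, and $F=\Kb^{\,T}$ if $G=G'$. In both cases $\eps(\chi)$ is a root of unity of order $m_F(\chi)$. In the second case this holds because $G'\ra T$ splits, so that $\Br(F)$ injects into $H^2(G',\mu)$.

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

By a theorem of Dress \cite{Dress}, there are integers $a_H$, indexed by the conjugacy classes of solvable subgroups $H$ of $\Gamma$, such that
\[
\sum_Ha_H|(\Gamma/H)^D|=1\qquad\text{for every solvable subgroup }D.
\]
If $\Gamma$ is solvable, then $a_\Gamma=1$ and the others are $0$. The groups $G$ of Section~\ref{S:solv} are prosolvable. Taking $D=\rho(G)$ and summing over $\rho$ gives
\begin{equation}\label{E:dress}
\frac{|\Hom(G,\Gamma)|}{|\Gamma|}=\sum_Ha_H\frac{|\Hom(G,H)|}{|H|}.
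\end{equation}

Let $s(m)$ be the average of the primitive $m$th roots of unity. Thus $s(1)=1$, and $s(m)<1$ for $m>1$. Put
\[
\nu_F(H)=\sum_{\chi\in\Irr_F(H)}s(m_F(\chi)),\qquad \widetilde\nu_F(\Gamma)=\sum_Ha_H\nu_F(H).
\]
If $\Gamma$ is split, then $\nu_F(\Gamma)=k(\Gamma)$ for every $F$.

\begin{lemma}\label{L:residue}
For every $p$-adic $K$, the number $\widetilde\nu_K(\Gamma)$ is an integer and
\[
N_K(\Gamma)\equiv\widetilde\nu_K(\Gamma)\pmod{q-1}.
\]
If there is an integer $d\geq1$ with $dN_{K_m}(\Gamma)\equiv dk(\Gamma)\pmod{q^m-1}$ for all $m$, then $\widetilde\nu_K(\Gamma)=k(\Gamma)$.
\end{lemma}

\begin{proof}
Let $m\equiv1\pmod{|\Gamma|!}$. Passing from $K$ to $K_m$ changes neither $\Irr_K(H)$ nor the numbers $\eps(\chi)$. By Equation~\eqref{E:count}, $N_{K_m}(H)=\Phi_H(p^{nm})$, where
\[
\Phi_H(x)=\sum_{\chi\in\Irr_K(H)}\eps(\chi)x^{v_p(|H|/\chi(1))}.
\]
The coefficients of $\Phi_H$ are algebraic integers, and it takes rational values at infinitely many integers. So $\Phi_H\in\Z[x]$. Averaging over Galois conjugates gives $\Phi_H(1)=\nu_K(H)$. Since $p^{nm}$ is a power of $q^m$, Equation~\eqref{E:dress} gives $N_{K_m}(\Gamma)\equiv\widetilde\nu_K(\Gamma)\pmod{q^m-1}$. Take $m=1$ for the first claim and $m$ large for the second.
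\end{proof}

We now compare $\widetilde\nu$ with $\nu$. The method is an explicit form of the $\ell$-local theory of Mackey functors \cite{TW}.

\begin{proposition}\label{P:local}
Let $F$ have characteristic $0$, and let $\ell$ be a prime. Suppose that $A=\Gal(F(\mu_{|\Gamma|})/F)$ is the product of an $\ell$-group and a cyclic group. Suppose also that $m_F(\chi)$ is a power of $\ell$ for all subgroups $H\subset\Gamma$ and all $\chi\in\Irr_F(H)$. Then $\widetilde\nu_F(\Gamma)=\nu_F(\Gamma)$.
\end{proposition}

\begin{proof}
Let $X$ be the disjoint union of a point and $|a_H|$ copies of $\Gamma/H$ for each $H$ with $a_H<0$. Let $Y$ be the disjoint union of $a_H$ copies of $\Gamma/H$ for each $H$ with $a_H>0$. Then $|X^D|=|Y^D|$ for all solvable $D$.

Let $R(X)$ be the Grothendieck group of $\Gamma$-equivariant $\overline F$-vector bundles on $X$, tensored with $\Z_\ell$. Thus $R(\Gamma/H)$ has basis $\Irr(H)$, permuted by $A$. For $F\subset F'\subset\overline F$, let $R_{F'}(X)$ be the submodule spanned by the bundles defined over $F'$.

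A \emph{correspondence} from $X$ to $Y$ is a $\Z_\ell$-linear combination of diagrams $X\leftarrow U\ra Y$ of finite $\Gamma$-sets. Correspondences compose by fiber product. Pullback followed by pushforward gives an $A$-equivariant map $R(X)\ra R(Y)$ that respects each $R_{F'}$. For a subgroup $D$, a correspondence $u$ also gives a map $u_D:\Z_\ell[X^D]\ra\Z_\ell[Y^D]$, whose matrix entry at $(x,y)$ counts the points of $U^D$ above $(x,y)$.

\smallskip
\emph{There is a correspondence $u$ with $u_D$ invertible for every cyclic $D$.} First let $C$ be cyclic of order prime to $\ell$, with normalizer $N$. Conlon's theorem \cite[\S81]{CR} says that a permutation module over $\Z_\ell$ is determined by the numbers of fixed points of the subgroups that are cyclic modulo a normal $\ell$-subgroup. Such a subgroup of $N$ generates a solvable group together with $C$. Hence $\Z_\ell[X^C]\cong\Z_\ell[Y^C]$ as $N$-modules.

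Given $(x,y)\in X^C\times Y^C$, let $N_{x,y}$ be its stabilizer in $N$, and let $B/C$ be a Sylow $\ell$-subgroup of $N_{x,y}/C$. Take $U=\Gamma/B$, with its base point mapping to $(x,y)$. Every subgroup of $B$ of order prime to $\ell$ lies in $C$. So $U^C=N/B$, and the matrix at $C$ is the unit $[N_{x,y}:B]$ times the indicator function of the orbit $N(x,y)$. Moreover, $U^{C'}$ is empty if $C'$ has order prime to $\ell$ and is not conjugate into $C$. Going through the conjugacy classes of such $C$ in decreasing order of size, we can thus make each $u_C$ equal to a chosen isomorphism.

A general cyclic group is $D=C\times D_\ell$ with $D_\ell$ an $\ell$-group. Recall the Brauer quotient at an $\ell$-group: take invariants, and divide by multiples of $\ell$ and by traces from proper subgroups. For a permutation module, it is the $\F_\ell$-span of the fixed basis elements. Modulo $\ell$, the map $u_D$ is the Brauer quotient of $u_C$ at $D_\ell$. So $u_D$ is invertible.

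\smallskip
Choose $u'$ from $Y$ to $X$ in the same way. An equivariant bundle on $X$ is determined by its traces at the pairs $(g,x)$ with $gx=x$, and $u$ acts on these traces through $u_{\langle g\rangle}$. By the Cayley--Hamilton theorem, a single polynomial in $u'u$ over $\Z_\ell$ inverts $u'u$ on all the modules $\Z_\ell[X^g]$, and hence on $R(X)$. The same holds for $uu'$. So $u:R(X)\ra R(Y)$ is an isomorphism of $A$-modules taking $R_{F'}(X)$ onto $R_{F'}(Y)$.

Write $A=A_\ell\times\langle g\rangle$, with $g$ of order prime to $\ell$, and let $F'$ be the fixed field of $A_\ell$. The Brauer quotient of $R=R(\Gamma/H)$ at $A_\ell$ has basis $\Irr_{F'}(H)$. The module $R_{F'}$ is spanned by the sums over $A_\ell$-orbits, each multiplied by its Schur index. For $j\ge1$, divide the Brauer quotient by the image of
\[
\{x\in R^{A_\ell}:\ell^{j-1}x\in R_{F'}\}.
\]
The result has as a basis the $\chi\in\Irr_{F'}(H)$ with $\ell^j\mid m_{F'}(\chi)$. For $j=0$, use the Brauer quotient itself.

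The Brauer character of this space at $g$ counts the basis elements fixed by $g$. Since $\ell\nmid[F':F]$, these are the $\chi\in\Irr_F(H)$ with $\ell^j\mid m_F(\chi)$. The construction is additive and is preserved by $u$. So for each $j$, these counts have the same total over the orbits of $X$ as over the orbits of $Y$. All the Schur indices involved are powers of $\ell$, and the proposition follows.
\end{proof}

For odd $p$, several primes $\ell$ may matter at once. The group $G'$ lets us treat them one at a time.

\begin{proposition}\label{P:split}
Let $\Gamma$ be split, and suppose that $p$ is not exceptional for $\Gamma$. Then $\widetilde\nu_K(\Gamma)=k(\Gamma)$ for every $p$-adic $K$.
\end{proposition}

\begin{proof}
Let $A=\Gal(K(\mu_{|\Gamma|})/K)$. If $p=2$, the inertia subgroup of $A$ is a $2$-group with cyclic quotient, and all Schur indices divide $2$. So Proposition~\ref{P:local} applies with $\ell=2$.

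Let $p$ be odd, and let the surjection $\lambda:G_K\ra\Z_p$ define the cyclotomic $\Z_p$-extension. The lifts of Frobenius generate $G_K$ topologically, so $\lambda$ is a unit on one of them. The complements to $P_K\cap\ker\lambda$ in $I_K\cap\ker\lambda$ are conjugate. So we can multiply this lift by an element of $P_K\cap\ker\lambda$ to make it normalize $\overline{\langle\tau\rangle}$. We use the resulting $\sigma$ in Section~\ref{S:solv}. Let $F_m$ be the fixed field in $\Kb$ of $\tau$ and $\sigma^m$.

\smallskip
\emph{We have $\nu_{F_1}(H)=\nu_K(H)$ for every $H\subset\Gamma$.} Write the $p$-part of the image of $\sigma$ in $(\Z/|\Gamma|)^\times$ as $a_1a_2$, where $a_1$ acts trivially on roots of unity of order prime to $p$, and $a_2$ acts trivially on those of $p$-power order. By the choice of $\sigma$, the Sylow $p$-subgroup of $A$ lies in $\langle a_1,a_2\rangle$.

Let $\chi\in\Irr(H)$, and let $h\in H$ have order $d$. The element $a_1$ fixes $\chi(h)$ unless $p^2\mid d$. The element $a_2$ fixes $\chi(h)$ unless $d$ has a prime factor $r\equiv1\pmod p$. As $p$ is not exceptional, one of them fixes $\chi(h)$. Hence
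\[
\chi+\chi^{a_1a_2}=\chi^{a_1}+\chi^{a_2}.
\]
If $T$ fixes $\chi$, then linear independence of characters shows that $a_1$ and $a_2$ both fix $\chi$. So $P_K$ fixes $\chi$ too, and $\Irr_{F_1}(H)=\Irr_K(H)$. The Schur indices also agree, because they are prime to $p$ and $F_1$ is a union of extensions of $K$ of $p$-power degree.

\smallskip
Let $\Omega$ be the finite set of conjugacy classes of maps $J\ra\Gamma$. Apply Equations~\eqref{E:count} and \eqref{E:dress} to $J\rtimes\overline{\langle\sigma^m\rangle}$, which is the group $G'$ for the field $K_m$. Averaging over Galois conjugates, we get
\begin{equation}\label{E:omega}
|\Omega^{\sigma^m}|=\widetilde\nu_{F_m}(\Gamma).
\end{equation}
Let $t$ be the order of $\sigma$ on $\Omega$. For a prime $\ell$, let $m_0$ and $m$ be the prime-to-$\ell$ parts of $|\Gamma|!$ and $t(|\Gamma|!)^2$, respectively.

The elements $\sigma^{m_0}$ and $\sigma^m$ generate the same $\ell$-subgroup of $A$. So $\Gal(F_m(\mu_{|\Gamma|})/F_m)$ is the product of an $\ell$-group and a cyclic group. Each $\chi\in\Irr_{F_m}(H)$ takes values in a finite extension $L$ of $K_{m_0}$ inside $F_{m_0}$. The field $LK_m\subset F_m$ has degree $m/m_0$ over $L$, so it kills the prime-to-$\ell$ part of the Brauer class of $\chi$. Proposition~\ref{P:local} therefore applies to $F_m$, and gives $|\Omega^{\sigma^m}|=k(\Gamma)$.

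Taking $\ell\nmid t$, we find that $|\Omega|=k(\Gamma)$. Then for every $\ell$ the corresponding $\sigma^m$ acts trivially on $\Omega$, so that $\ell\nmid t$. Hence $t=1$, and Equation~\eqref{E:omega} gives $\widetilde\nu_K(\Gamma)=\widetilde\nu_{F_1}(\Gamma)=k(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose $\Gamma$ has a mass formula for all local fields. By Lemmas~\ref{L:nec} and \ref{L:residue}, its character table is rational, and $\widetilde\nu_K(\Gamma)=k(\Gamma)$ for all $p$-adic $K$.

Fix $p$. Let $F$ be the largest subfield of $\Q_p(\mu_{|\Gamma|})$ of odd degree over $\Q_p$. Let $K/F$ be unramified, of degree the odd part of $|\Gamma|$. Then $\Gal(K(\mu_{|\Gamma|})/K)$ is a $2$-group. A $K$-valued irreducible character of a subgroup is $F$-valued, so its Schur index over $K$ is a power of $2$. Proposition~\ref{P:local} gives $\nu_K(\Gamma)=k(\Gamma)$, which forces $m_K(\chi)=1$ for every $\chi\in\Irr(\Gamma)$.

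The class of $\chi$ in $\Br(\Q)$ has order at most $2$, by the Brauer--Speiser theorem \cite{Yamada}. Since $[K:\Q_p]$ is odd, this class is trivial over $\Q_p$. This holds for every $p$, so by reciprocity it is also trivial at infinity, and hence over $\Q$. This proves (1).

Now let $\Gamma$ be split. We have $\widetilde\nu_K(\Gamma)=k(\Gamma)$ by definition if $\Gamma$ is solvable, and by Proposition~\ref{P:split} if $p$ is not exceptional. Lemma~\ref{L:residue} then gives Equation~\eqref{E:cong}, and Proposition~\ref{P:build} proves (2) and (3).
\end{proof}

\section{Weyl groups and wreath products}\label{S:weyl}

By Lemmas~\ref{L:nec} and \ref{L:residue}, a group with a mass formula for all local fields satisfies Equation~\eqref{E:cong} for all $p$-adic fields. The same holds with both sides restricted to odd residue characteristic.

\begin{proof}[Proof of Theorem~\ref{T:weyl}]
For a cross product, add the counting functions, as in \cite[Lemma 2.6]{Kedlaya}.

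Next consider $A\wr S_n$. A transitive map $G_K\ra S_n$ with point stabilizer $G_L$ has $|A|^{n-1}|S_{L,A}|$ lifts to $A\wr S_n$ \cite[Lemma 2.2]{Wood}. For $p$-adic $K$, the exponential formula thus gives
\[
\sum_{n\ge0}N_K(A\wr S_n)x^n=\exp\left(\sum_LN_L(A)\frac{x^{[L:K]}}{[L:K]}\right),
\]
where $L$ runs over the finite extensions of $K$ in $\Kb$. So $n!N_K(A\wr S_n)$ is an integer polynomial in the numbers $N_L(A)$. Each of these is congruent to $k(A)$ modulo $q-1$, and replacing them all by $k(A)$ turns the series into $\left(\sum_jN_K(S_j)x^j\right)^{k(A)}$.

Bhargava's mass formula implies $N_K(S_j)\equiv k(S_j)\pmod{q-1}$. Also,
\[
\Bigl(\sum_jk(S_j)x^j\Bigr)^{k(A)}=\sum_nk(A\wr S_n)x^n.
\]
Hence $n!N_K(A\wr S_n)\equiv n!\,k(A\wr S_n)\pmod{q-1}$ for all $p$-adic $K$. Lemma~\ref{L:residue} removes the factor $n!$, and Proposition~\ref{P:build} gives the mass formula.

This covers the Weyl groups of types $A$, $B$ and $C$, and reduces the general case to irreducible root systems. All Weyl groups are split \cite{Benard,Springer}. In types $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$, every element has order at most $30$, so Theorem~\ref{T:main}(2) applies.

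For $W(D_n)$, Gulotta \cite[Appendix]{Kedlaya} proved that the conductor of the Weyl representation has a mass formula for all local fields of odd residue characteristic. This gives Equation~\eqref{E:cong} for odd $p$. Proposition~\ref{P:split} and Lemma~\ref{L:residue} give it for $p=2$, and Proposition~\ref{P:build} completes the proof.
\end{proof}

\section{Masses for $Q_8$}\label{S:Q8}

The quaternion group shows the obstruction concretely. It has four linear characters and one character of degree $2$, which has Schur index $2$ over $\Q_2$. If $K/\Q_2$ is unramified of odd degree, Equation~\eqref{E:count} gives
\[
|S_{K,Q_8}|=8(4q^3-q^2)\equiv24\pmod{q-1}.
\]
By Lemma~\ref{L:nec}, a mass formula would require the residue $8k(Q_8)=40$. The two agree when $q=2$, so the obstruction is not seen over the fields $\Q_p$ considered in \cite{Johnson}. They differ when $q=8$. The dihedral group of order $8$ has the same character table as $Q_8$ and has a mass formula \cite{Wood}. So the character table does not decide whether a mass formula exists.

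More generally, by Theorem~\ref{T:main} the extraspecial group $2^{1+2n}_+$ has a mass formula for all local fields, while $2^{1+2n}_-$ does not. The groups $C_3^n\rtimes C_2$, with $C_2$ acting by inversion, also have one. For $n=2$, Wood \cite[Section 3]{Wood} observed that this group does not have mass formulas by type, which her inductive argument requires.

By Proposition~\ref{P:build} and Lemmas~\ref{L:nec} and \ref{L:residue}, a finite group has a mass formula for all local fields if and only if $\widetilde\nu_K(\Gamma)=k(\Gamma)$ for all $p$ and all $p$-adic $K$. So the full converse of Theorem~\ref{T:main}(1) is equivalent to a positive answer to the following question, which we do not settle here.

\begin{question}
Let $\Gamma$ be a non-solvable split group, and let $p$ be exceptional for $\Gamma$. Is $\widetilde\nu_K(\Gamma)=k(\Gamma)$ for every $p$-adic field $K$?
\end{question}

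For a given $\Gamma$ this is a finite computation, since $\widetilde\nu_K(\Gamma)$ depends only on the field $F=K\cap\Q_p(\mu_{|\Gamma|})$ and on $[K:F]$ modulo $|\Gamma|$.

\end{document}
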